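\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Survival and coexistence for interacting branching random walks on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
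We study the competition model of Deijfen and Vilkas. A red and a blue branching random walk color the sites of $\Z^d$ at first visit, and a particle that lands on a site of the other color is converted with probability $p$. For centered steps, in every dimension and for every $p\in(0,1)$, we show that a type survives almost surely if a certain invasion index is positive, and dies out with positive probability if the index is negative. For unsaturated types with a common step law and offspring means $m_r\le m_b$, this gives the sharp threshold $p_c=1-m_r/m_b$. It also shows that the almost-sure coexistence found by Ghosh and Jahnel at $p=0$ is lost under arbitrarily weak interaction. We further disprove, for all $d\ge2$, the conjecture of Deijfen and Vilkas that a type cannot coexist with a stronger one at $p=1$. A stronger type, which wins almost surely at $p=0$, can even lose almost surely for all small $p>0$.

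\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60J80}
\end{abstract}

\section{Introduction}\label{Sec:intro}
The basic questions about two growth processes that compete for territory are whether a given type \emph{survives}, that is, acquires infinitely many sites, and whether both can do so together, which is called \emph{coexistence}. In the two-type Richardson model the answers are governed by the speeds the types have in isolation. Equal speeds allow coexistence~\cite{HP98,GM05,Hof05}, and a recent preprint~\cite{AEK26} excludes it in the plane for unequal speeds.

Deijfen and Vilkas~\cite{DV23} introduced such a competition between two \emph{branching random walks} (BRWs). A site takes the color of its first visitor, and a particle that lands on a site of the other color is converted with probability $p$. For $p=0$ the two BRWs are independent. In this case~\cite{DV23} shows that a \emph{stronger} type, whose asymptotic shape contains that of its rival in its interior, wins almost surely. Still for $p=0$, Ghosh and Jahnel~\cite{GJ25} proved almost-sure coexistence when the extremal particles agree to second order, and gave examples with equal speeds but without coexistence.

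For $p>0$ the particles move in a medium that they create themselves, and the results we are aware of concern the two ends of the parameter range. By~\cite{DV23}, either type can win if $p=1$, and also if $p$ is close to $1$ and the step laws agree. If $p$ is small, a type survives almost surely provided that it places, on average, more than one child beyond the range of its rival. Deijfen and Vilkas ask where almost-sure survival is lost as $p$ increases, and why. They also ask whether a stronger type survives almost surely for small $p$, and whether a weaker one can survive as soon as $p>0$. For $p=1$ they conjecture that coexistence is impossible when one type is stronger. We obtain the following answers.
\begin{enumerate}
\item For every $d\ge1$ and $p\in(0,1)$, almost-sure survival of a type is decided by the sign of an \emph{invasion index}, whenever this index is not zero. Almost-sure coexistence is then equivalent to both indices being positive.
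\item For a common step law, under mild conditions, the transition occurs at $p_c=1-m_r/m_b$, where $m_r\le m_b$ are the offspring means. For unsaturated types with equal shapes, coexistence has probability less than one for every $p\in(0,1)$.
\item The conjecture for $p=1$ is false in every dimension $d\ge2$. Moreover, the outcome can be completely reversed between $p=0$ and arbitrarily small $p>0$.
\end{enumerate}

Shapes no longer decide the competition because conversion lets one type use the fertility of the other. A type that holds only finitely many sites still converts exponentially many particles there. Its territory acts as a source, as in a catalytic BRW~\cite{CH14,Bul18}. The particles leaving this source are converted back on their way and feed the rival, which can then move faster than either type alone. This is the anomalous spreading of~\cite{WLL07,Big12}, and our formula~\eqref{eq:support} has the form found in~\cite[Theorem~1.1]{Big12}. The principle of testing for coexistence by mutual invasion comes from ecology; see~\cite{Dur02}.

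The main difficulty is that a successful invader never gains a macroscopic lead over the particles it feeds: the two fronts have the same speed, so large deviations cannot tell which color reaches new sites. We instead show that the invader has a chance of overtaking that is bounded from below at infinitely many times. This uses two uniform maximal inequalities, related to the power tails in~\cite{JO12}.

Section~\ref{Sec:set} defines the model and the index and states the results. The proofs are given in Section~\ref{sec:proof}.

\section{Setting and main results}\label{Sec:set}
For each color $i\in\{r,b\}$, let $N_i$ be an integer-valued random variable with mean $m_i$, and let $\nu_i$ be a probability measure on $\Z^d$ with support $K_i$. We make the following assumptions.
\begin{itemize}[leftmargin=1.5cm]
\item[{\bf (A1)}] $N_i\ge1$, $m_i>1$, and $\E[N_i^{1+\eta}]<\infty$ for some $\eta>0$.
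\item[{\bf (A2)}] $K_i$ is finite and contains $\pm e_1,\dots,\pm e_d$, and $\nu_i$ has mean zero.
\end{itemize}
This is the setting of~\cite{DV23}, with the moment condition and the centering added. At time $0$ the origin $o$ is red and carries a red particle, the site $e_1$ is blue and carries a blue particle, and all other sites are uncolored. A time step has three stages.
\begin{enumerate}
\item Each particle of color $i$ is replaced by an independent copy of $N_i$ children of that color. The children are displaced independently according to $\nu_i$, and each is \emph{marked} independently with probability $p$.
\item Each uncolored site on which children have landed takes their color forever. If both colors are present, a tie-breaking rule picks one. The rule may use the history and independent randomness.
\item Each marked child adopts the color of its site.
\end{enumerate}
The color of a particle at time $n$ is its color after the third stage. Let $R$ and $B$ be the sets of sites that eventually become red and blue, and set
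\[
G_r:=\{R\text{ is infinite}\},\qquad G_b:=\{B\text{ is infinite}\},\qquad \calC:=G_r\cap G_b .
\]
A color \emph{wins} if it is given to all but finitely many sites of $\Z^d$. Unless stated otherwise, the tie-breaking rule is arbitrary.

For $\lambda\in\R^d$ and a unit vector $u$, define
\[
\kappa_i(\lambda):=\log\Big(m_i\sum_z\nu_i(z)\e^{\lambda\cdot z}\Big),\qquad h_i(u):=\max_{z\in K_i}u\cdot z,\qquad f_i(u):=\nu_i\big(\{z\colon u\cdot z=h_i(u)\}\big).
\]
In isolation, type $i$ has the asymptotic shape $\calA_i=\{x\colon\lambda\cdot x\le\kappa_i(\lambda)\text{ for all }\lambda\}$, with support function $v_i(u)=\inf_{\theta>0}\kappa_i(\theta u)/\theta$; see~\cite{Big78,CP07}. Blue is \emph{stronger} than red if $\calA_r$ lies in the interior of $\calA_b$. Type $i$ is \emph{unsaturated} if $m_if_i(u)<1$ for all $u$. The infimum defining $v_i(u)$ is then attained, which is the situation studied in~\cite{GJ25}.

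\subsection{Survival}
Let $p\in(0,1)$. A \emph{nest} is a finite set $S\subset\Z^d$ with $o\in S$ and $e_1\notin S$. In the \emph{frozen process} with nest $S$, the sites of $S$ are red and all other sites are blue from the start. This is a multitype branching process with state space $\Z^d\times\{r,b\}$ and an irreducible mean matrix $M$. Its local growth rate is
\[
g(S):=\sup_{k\ge1}\frac1k\log M^k(z,z),
\]
which does not depend on the state $z$. We will see that
\begin{equation}\label{eq:g}
\log\max\{m_b,(1-p)m_r\}\le g(S)\le\log\max\{m_r,m_b\}.
\end{equation}

Given $p\in[0,1)$, $g>0$ and a unit vector $u$, put
\[
F(\theta):=\frac{\max\{g,\ \kappa_r(\theta u)+\log(1-p)\}}{\theta},\qquad\theta\in(0,\infty].
\]
At $\theta=\infty$, ratios of this kind are understood as limits. The function $F$ has a unique minimizer $\theta_*\in(0,\infty]$, and we define
\[
V(u):=F(\theta_*),\qquad D(u):=\min_{\theta\in[\theta_*,\infty]}\frac{\kappa_b(\theta u)}{\theta},\qquad \Delta_r(p,g):=\max_{|u|=1}\big(V(u)-D(u)\big).
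\]
Here $V(u)$ is the speed of red particles in blue territory when they are supplied by a source of growth rate $g$. The inequality $D(u)>V(u)$ says that the blue front, with the help of converted red particles, is strictly faster. The \emph{invasion index} of red is
\[
\iota_r(p):=\inf_{S\text{ nest}}\Delta_r(p,g(S)).
\]
The index $\iota_b(p)$ is defined by exchanging the two colors and the two starting sites.

\begin{theorem}[Invasion criterion]\label{thm:main}
Let $d\ge1$ and $p\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $\iota_r(p)>0$, then $\P_p(G_r)=1$.
\item If $\iota_r(p)<0$, then blue wins with positive probability.
\end{enumerate}
The same holds with the colors exchanged. In particular, if neither index vanishes, then $\P_p(\calC)=1$ if and only if both indices are positive.
\end{theorem}

\begin{remark}
If $m_r\le m_b$, then~\eqref{eq:g} gives the explicit formula $\iota_r(p)=\Delta_r(p,\log m_b)$. For arbitrary means, \eqref{eq:g} and the continuity of $\Delta_r$ give
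\[
\lim_{p\downarrow0}\iota_r(p)=\Delta_r\big(0,\log\max\{m_r,m_b\}\big).
\]
For weak interaction, this quantity replaces the comparison of shapes that governs $p=0$.
\end{remark}

For a common step law, the criterion locates the transition asked for in~\cite{DV23}.

\begin{cor}[Sharp threshold]\label{cor:threshold}
Let $\nu_r=\nu_b$ and $m_r\le m_b$. Assume that red is unsaturated and that $m_bf_b(u)\le1$ for at least one $u$. Put $p_c:=1-m_r/m_b$ and let $p\in(0,1)$. Then blue wins with positive probability. Moreover, $\P_p(G_b)=1$ if $p<p_c$, whereas red wins with positive probability if $p>p_c$.
\end{cor}

For simple random walk steps the assumptions read $m_r<2$ and $m_r\le m_b\le2d$. The next statement shows that the almost-sure coexistence of~\cite[Theorem~2.2]{GJ25} is special to $p=0$.

\begin{cor}[Equal shapes]\label{cor:equal}
If $\calA_r=\calA_b$ and both types are unsaturated, then $\P_p(\calC)<1$ for every $p\in(0,1)$. More precisely, if $m_r\ge m_b$, then blue wins with positive probability.
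\end{cor}

\subsection{Coexistence}
If blue is stronger and $p=0$, then blue wins almost surely~\cite{DV23}. This can change completely for $p>0$.

\begin{theorem}\label{thm:examples}
Fix $p_0\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For $d\ge2$ there are reproduction laws for which blue is stronger than red and
\[
\P_p(\calC)>0\quad\text{for all }p\in(0,1],\qquad\P_p(\calC)=1\quad\text{for all }p\in(0,p_0].
\]
\item For $d\ge1$ there are reproduction laws for which blue is stronger than red, but red wins almost surely for all $p\in(0,p_0]$.
\end{enumerate}
\end{theorem}

The case $p=1$ of part~(i) disproves the conjecture of Deijfen and Vilkas for every tie-breaking rule. If ties are decided by a coin, it fails already for the simplest step law.

\begin{theorem}\label{thm:srw}
Let $d\ge2$, let both step laws be uniform on $\{\pm e_1,\dots,\pm e_d\}$, and let ties be broken by independent fair coins. If $m_b>2d$, then $\P_p(\calC)>0$ for all $p\in(0,1]$ and every law of $N_r$. This includes all laws with $m_r<2$, for which blue is stronger than red.
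\end{theorem}

\begin{remark}
Theorem~\ref{thm:srw} uses our convention that stage three also acts on sites colored in the same step. The counterexample at $p=1$ in Theorem~\ref{thm:examples} does not. We do not decide the case of a vanishing index, which includes $p=p_c$ and certain saturated situations. Nor do we settle the conjecture of~\cite{DV23} that identical types can coexist with positive probability at $p=1$.
\end{remark}

\section{Proofs}\label{sec:proof}
We attach to every potential individual a mark variable and two independent offspring samples, one to be used if it is red and one if it is blue. This realizes the competition and all frozen processes on one probability space. We write $(\calF_n)$ for the natural filtration. A \emph{line} is a line of descent, and a line without marks keeps its color in any medium. Since $N_i\ge1$, every particle has an infinite line of first children.

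Three standard facts are used repeatedly.
\begin{itemize}
\item By L\'evy's zero--one law, an event $E$ occurs almost surely on $\{\limsup_n\P(E\mid\calF_n)>0\}$.
\item A Galton--Watson process $Z$ with mean $\mu\in(1,\infty)$ satisfies $Z_n^{1/n}\to\mu$ almost surely on survival~\cite{AN72}.
\item A sum of $A$ i.i.d.\ nonnegative variables with finite positive mean falls below a fixed fraction of its expectation with probability at most $\e^{-cA}$.
\end{itemize}
We also need a deterministic bound. In the competition, at time $n$,
\begin{equation}\label{eq:reach}
\text{red particles and sites lie in }n\conv K_r,\qquad\text{blue particles and sites lie in }e_1+n\conv K_b .
\end{equation}
This follows by induction. A particle of color $i$ has a parent of color $i$ or sits on a site of color $i$. A site of color $i$, other than the starting site, has received a child of a parent of color $i$.

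\subsection{Proofs for survival}
Let $p\in(0,1)$, fix a nest $S$, and write $g=g(S)$, $\alpha=\kappa_r+\log(1-p)$ and $\beta=\kappa_b$. We first state the supporting results and deduce the theorem and its corollaries. The supporting results are proved afterwards.

\begin{lem}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item $F$ is strictly decreasing on $(0,\theta_*]$ and strictly increasing on $[\theta_*,\infty]$. We have $\theta_*<\infty$ if and only if $(1-p)m_rf_r(u)<1$, and then $F(\theta)=\alpha(\theta u)/\theta$ for $\theta\ge\theta_*$. The function $V-D$ is continuous in $(p,g,u)$, including at $p=0$.
\item The bounds~\eqref{eq:g} hold, and $M^k(z,z')\le C_{z,z'}\e^{gk}$ for all states $z,z'$ and all $k$.
\item Start the frozen process from one particle at $o$ or $e_1$. For every $\lambda\in\R^d$, the sum of $\e^{\lambda\cdot x}$ over the positions $x$ of the red particles at time $k$ has mean at most $C_\lambda(k+1)\e^{k\max\{g,\alpha(\lambda)\}}$.
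\end{enumerate}
\end{lem}

\begin{lem}[Spreading]\label{lem:spread}
There are compact convex sets $\calV\subseteq\calW$ with support functions
\begin{equation}\label{eq:support}
V(u)\qquad\text{and}\qquad W(u):=\min_{0<\varphi\le\theta\le\infty}\max\Big\{F(\varphi),\frac{\beta(\theta u)}{\theta}\Big\}.
\end{equation}
The frozen process, started from any finite non-empty configuration, has the following properties almost surely.
\begin{enumerate}[label=(\alph*)]
\item For each $u$, $\limsup_nn^{-1}\max\{u\cdot x\colon x\text{ carries a red particle at time }n\}\ge V(u)$.
\item For each $\delta\in(0,1)$ and all large $n$, every site of $(1-\delta)n\calW$ has been visited by time $n$.
\end{enumerate}
\end{lem}

\begin{prop}[Overtaking]\label{prop:overtake}
Suppose that $V(u)>D(u)$ and $\theta_*<\infty$ for some $u$. Then, almost surely in the frozen process, at some time a red particle occupies a site outside $S$ that no blue particle has occupied up to and including that time.
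\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} Part (i)]
There are countably many nests, so it suffices to show that $\P_p(R=S)=0$ for each of them. On $\{R=S\}$, every site has, from its first visit on, the same color as in the frozen process. On this event the particles of the two processes therefore coincide at all times.

Choose $u$ with $V(u)>D(u)$. Suppose first that $\theta_*<\infty$. On $\{R=S\}$, every visited site outside $S$ is blue, and hence carried a blue particle at the time it was colored. By Proposition~\ref{prop:overtake} this has probability zero.

If $\theta_*=\infty$, then $V(u)>D(u)=h_b(u)$. On $\{R=S\}$, \eqref{eq:reach} shows that every site $x\notin S$ visited by time $n$ satisfies $u\cdot x\le1+nh_b(u)$. By Lemma~\ref{lem:spread}(a) this has probability zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} Part (ii)]
Choose $S$ such that $V(u)<D(u)$ for all $u$. We show that $B=\Z^d\setminus S$ with positive probability.

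\emph{Step 1: the frozen process.} Consider a minimizer $(\varphi,\theta)$ in~\eqref{eq:support}. Either $\varphi\neq\theta_*$ and $F(\varphi)>V(u)$, or $\varphi=\theta_*$ and $\beta(\theta u)/\theta\ge D(u)>V(u)$. Thus $W>V>0$ on the unit sphere, and $(1+3\delta)\calV\subseteq\calW$ for some $\delta>0$.

By the definition of $V$, we have $\calV=\{x\colon\lambda\cdot x\le\max\{g,\alpha(\lambda)\}\text{ for all }\lambda\}$. By compactness of the boundary of $(1+\delta)\calV$, there are $\eps>0$ and finitely many $\lambda_j$ such that each $x\notin(1+\delta)\calV$ satisfies $\lambda_j\cdot x\ge\max\{g,\alpha(\lambda_j)\}+\eps$ for some $j$. Consider a particle located at $o$ or $e_1$ at time $L$. By Lemma~\ref{lem:basic}(c), for $n\ge L$,
\begin{equation}\label{eq:escape}
\P\big(\text{it has a red descendant outside }(1+\delta)n\calV\text{ at time }n\big)\le C(n+1)\e^{-\eps n-gL}.
\end{equation}
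Call the family of a blue particle at $e_1$ at time $0$ \emph{good} if, for all $n\ge n_0$, its red members at time $n$ lie in $(1+\delta)n\calV$ and it has visited all sites of $(1+2\delta)n\calV$ by time $n$. By~\eqref{eq:escape} with $L=0$ and Lemma~\ref{lem:spread}(b), we can fix $n_0$ such that this has positive probability and $K_r\subset\delta n_0\calV$. Let $\Lambda\supset S$ be a box that contains all sites reachable from $e_1$ in at most $n_0$ steps from $K_r\cup K_b$.

\emph{Step 2: preparation.} With positive probability, the competition reaches a configuration in which $S$ is red, $\Lambda\setminus S$ is blue, no other site is colored, and all particles are blue and located in $\{o,e_1\}$, with at least one at $e_1$.

To see this, let the descendants of the blue particle alternate between $e_1$ and $o$ without marks. Let the descendants of the red particle move as a herd, all making the same nearest-neighbor steps and receiving the same marks. The herd can give any desired color to a site adjacent to the colored region. It walks through colored sites to $o$ or $e_1$, is marked there, and then walks without marks through colored sites to the new site. After coloring $\Lambda$, it is marked at $e_1$. Only finitely many steps and marks have been prescribed.

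\emph{Step 3: conclusion.} Reset the clock, and run the frozen process from this configuration. Single out one particle at $e_1$, and let $N$ be the number of other particles. Let $k_b$ be the smallest possible value of $N_b$, so that $k_b\le m_b\le\e^g$.

For $L\ge n_0$, require that during the first $L$ steps the other particles and their descendants have $k_b$ children each and alternate between $o$ and $e_1$ without marks. This has positive probability. Given this, by~\eqref{eq:escape}, the probability that they have a red descendant outside $(1+\delta)n\calV$ at some time $n\ge L$ is at most
\[
Nk_b^L\sum_{n\ge L}C(n+1)\e^{-\eps n-gL}\le CN\sum_{n\ge L}(n+1)\e^{-\eps n}.
\]
This is less than one for large $L$. By independence, with positive probability there is no such descendant and the family of the distinguished particle is good.

On this event, every child of a red parent lands in $\Lambda$ or on a site that was visited earlier. By induction on time, the competition agrees with the frozen process and every newly colored site is blue. All sites are eventually visited, so $B=\Z^d\setminus S$.
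\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For either choice of invader, the corresponding difference $\alpha-\beta$ is constant. It is negative when red invades, and when blue invades and $p>p_c$. In both cases $\theta_*<\infty$ for all $u$, because red is unsaturated. For finite $\theta\ge\theta_*$ we have $\beta(\theta u)/\theta>F(\theta)\ge V(u)$. At $\theta=\infty$ the ratio equals $F(\infty)>V(u)$. Hence $D>V$ and the index is negative.

If blue invades and $p<p_c$, the constant is positive. Choose $u$ with $m_bf_b(u)\le1$. Then $\theta_*<\infty$ and $D(u)\le\beta(\theta_*u)/\theta_*<V(u)$, for every $g>0$. By continuity and~\eqref{eq:g}, the index is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Let $m_r\ge m_b$, and let $\theta<\infty$ attain $v_r(u)$. Since $\nu_r$ is centered and non-degenerate, \eqref{eq:g} gives $g\le\log m_r<\kappa_r(\theta u)$. Therefore $V(u)\le F(\theta)<v_r(u)=v_b(u)\le D(u)$ for all $u$, and $\iota_r(p)<0$.
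\end{proof}

It remains to prove the supporting results.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) As $\theta\uparrow\infty$, the difference $\alpha(\theta u)-\theta h_r(u)$ decreases strictly to $\log((1-p)m_rf_r(u))$. It is bounded uniformly in $\theta$ and $u$, and an analogous statement holds for $\beta$. Hence $F$ and $\beta(\theta u)/\theta$ are jointly continuous in $\theta\in(0,\infty]$ and the parameters. It also follows that $F$ takes a value below $F(\infty)=h_r(u)$ if and only if $(1-p)m_rf_r(u)<1$.

By strict convexity of $\alpha$, the sublevel sets of $F$ are intervals and its level sets are finite. Since $F(\theta)\to\infty$ as $\theta\downarrow0$, the monotonicity follows. For $\theta>\theta_*$ we have $F(\theta)>F(\theta_*)>g/\theta$, so $F(\theta)=\alpha(\theta u)/\theta$, and this extends to $\theta_*$ by continuity. The minimizer is unique and therefore depends continuously on the parameters. So do $V$ and $D$.

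(b) The sequence $M^k(z,z)$ is supermultiplicative, so $g$ is its upper exponential growth rate, which by irreducibility is the same for all $z$. Choosing $j$ with $M^j(z',z)>0$, we get $M^k(z,z')M^j(z',z)\le\e^{g(k+j)}$, which is the second claim. The upper bound in~\eqref{eq:g} follows from the row sums of $M$. Counting unmarked red lines gives $\e^{gk}\ge((1-p)m_r)^k\nu_r^{*k}(o)$. Taking $z$ blue and far from $S$ gives $\e^{gk}\ge m_b^k\nu_b^{*k}(o)$. As the steps are centered, $\sup_k\nu_i^{*k}(o)^{1/k}=1$, and the lower bound follows.

(c) Take a line that is red at time $k$. Let $j\le k$ be the time of its last visit to $S$, with $j=0$ if there is none. After time $j$ the line is red and unmarked. By (b), the mean is at most $C\sum_{j=0}^k\e^{gj}\e^{\alpha(\lambda)(k-j)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
\emph{Step 1: the two sets.} A \emph{plan} consists of numbers $s_0,s_1,s_2\ge0$ with sum one and probability vectors $q_1$ on $K_r$ and $q_2$ on $K_b$. The numbers are the fractions of time spent multiplying near the nest, traveling as red, and traveling as blue. Let $z_1,z_2$ be the means of $q_1,q_2$. With $H$ denoting relative entropy, put
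\begin{gather*}
\gamma_1:=\log((1-p)m_r)-H(q_1|\nu_r),\qquad\gamma_2:=\log m_b-H(q_2|\nu_b),\\
E_1:=s_0g+s_1\gamma_1,\qquad E_2:=E_1+s_2\gamma_2 .
\end{gather*}
Let $\calW$ be the set of endpoints $x=s_1z_1+s_2z_2$ of plans with $E_1,E_2\ge0$. Let $\calV$ be the subset obtained from plans with $s_2=0$. As functions of $(s_0,s_1q_1,s_2q_2)$, the endpoint is linear and $E_1,E_2$ are continuous and concave. Hence both sets are compact and convex.

The plan with $s_0=1$ satisfies both constraints strictly, so Lagrange duality gives
\[
\max_{x\in\calW}u\cdot x=\inf_{a_1,a_2\ge0}\ \max_{\text{plans}}\ (u\cdot x+a_1E_1+a_2E_2).
\]
We have $\alpha(\lambda)=\max_{q_1}(\lambda\cdot z_1+\gamma_1)$ and $\beta(\lambda)=\max_{q_2}(\lambda\cdot z_2+\gamma_2)$. With $\varphi=1/(a_1+a_2)$ and $\theta=1/a_2$, the inner maximum therefore equals $\max\{F(\varphi),\beta(\theta u)/\theta\}$. This gives $W$. The same computation with one multiplier gives $V$.

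\emph{Step 2: the source.} Let $\zeta\in(0,g)$. We claim that, almost surely, $o$ carries at least $\e^{(g-\zeta)t}$ red particles at all large times $t$ in some arithmetic progression.

Choose $k$ with $m_b^k\nu_b^{*k}(o)>1$. Consider a blue particle whose distance from $S$ exceeds $k\max_{z\in K_b}|z|$. The blue lines that return to its site every $k$ steps form a supercritical Galton--Watson process. Every particle has a descendant of this kind with probability bounded from below: let its first children make a bounded number of steps $e_1$, and mark the last one. By L\'evy's law, almost surely some state is occupied infinitely often.

Now choose $k'$ with $M^{k'}(z,z)>\e^{(g-\zeta)k'}$ for $z=(o,r)$. The lines that return to $z$ every $k'$ steps form a Galton--Watson process with mean $M^{k'}(z,z)$. By irreducibility, a particle in any fixed state has a positive probability of having a descendant that starts a surviving process of this kind. The claim follows from another application of L\'evy's law.

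\emph{Step 3: transport.} Fix $\delta\in(0,1)$, $x\in(1-\delta)\calW$ and $\eps>0$. We claim that, almost surely, for all large $n$,
\begin{equation}\label{eq:crowd}
\text{some site within distance }\eps n\text{ of }nx\text{ carries at least }\e^{\delta gn/2}\text{ particles at some time}\le n .
\end{equation}
If $x\in(1-\delta)\calV$, these particles can be taken red.

Mixing with the plan $s_0=1$ gives a plan with endpoint $x$ and $s_0g,E_1,E_2\ge\delta g$. After an arbitrarily small change of these quantities, we may assume that $q_1,q_2$ are rational and that $z_2\ne0$. Let $\zeta>0$ be small. By Step 2, for all large $n$ there are at least $\e^{(s_0-2\zeta)(g-\zeta)n}$ red particles at $o$ at some time in $[(s_0-2\zeta)n,(s_0-\zeta)n]$. We take a union bound over this time.

Choose a block length $\ell$ such that $\ell q_1$ and $\ell q_2$ are integer vectors. If $\ell$ is large, Stirling's formula shows that a red particle has on average at least $\e^{\ell(\gamma_1-\zeta)}$ unmarked lines of length $\ell$ with displacement $\ell z_1$. Thus $A$ red particles at a site produce at least $A\e^{\ell(\gamma_1-2\zeta)}$ red particles at the shifted site, except with probability $\e^{-cA}$. Run $\lfloor s_1n/\ell\rfloor$ such blocks.

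If $s_2>0$, let first children make steps $e_1$ until they are outside $S$, and keep those that are marked at the last step. This turns the group blue, at the cost of a bounded number of steps and a bounded factor, with the same form of error probability. Then run $\lfloor s_2n/\ell\rfloor$ blue blocks with displacement $\ell z_2$ and growth factor $\e^{\ell(\gamma_2-2\zeta)}$. As $z_2\neq0$, only a bounded number of these blocks can meet $S$. In them we count only unmarked lines, which costs a factor $(1-p)^\ell$ each.

Up to an error $O(\zeta n+1)$, the logarithm of the resulting lower bound interpolates linearly between $s_0gn$, $E_1n$ and $E_2n$. For small $\zeta$, the group thus always has at least $\e^{\delta gn/2}$ members. The total error probability is at most $Cn^2\exp(-c\e^{\delta gn/2})$, and the Borel--Cantelli lemma gives~\eqref{eq:crowd}.

\emph{Step 4: conclusion.} Part (a) follows from~\eqref{eq:crowd}, applied to a countable dense set of points $x$. For (b), apply~\eqref{eq:crowd} to a finite $\eps$-net of $(1-\delta)\calW$. Every site $y\in(1-\delta)n\calW$ is then at most $C\eps n$ nearest-neighbor steps away from a crowded site. Independently for the particles there, the line of first children follows these steps with probability at least $c^{\eps n}$, where $c$ does not depend on $\eps$. For small $\eps$, the probability that none does is doubly exponentially small in $n$. A union bound over $y$ and over the crowded site and time shows that, for large $n$, all of $(1-\delta)n\calW$ is visited by time $(1+C\eps)n$. Since $\delta$ and $\eps$ can be taken arbitrarily small, (b) follows.
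\end{proof}

We now assume the hypotheses of Proposition~\ref{prop:overtake}. By continuity there is a finite $\theta>\theta_*$ with $\beta(\theta u)<\theta V(u)$. Put $\lambda:=\theta u$ and $a:=\alpha(\lambda)$. By Lemma~\ref{lem:basic}(a), we can choose $\chi$ such that
\begin{equation}\label{eq:order}
0<\max\{g,\beta(\lambda)\}<\chi<\theta V(u)<a<\theta h_r(u).
\end{equation}
The \emph{weight} of a particle that is located at $x$, $k$ steps after a given starting time, is $w:=\e^{\lambda\cdot x-ak}$.

\begin{lem}[Maximal inequalities]\label{lem:max}
There are constants $c_0,C_0>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Suppose that all sites are blue, and start from one particle of either color with weight $w$. For every $L>0$, the probability that some particle ever has weight at least $L$ is at most $C_0w/L$.
\item Start from any finite non-empty family of red particles with total weight $L$. With probability at least $c_0$, some unmarked line reaches weight at least $L$.
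\end{enumerate}
\end{lem}

\begin{proof}
We normalize weights so that $L=1$. Take $\eta\in(0,1]$ so small that {\bf(A1)} holds and $\beta((1+\eta)\lambda)\le(1+\eta)a$. For the unmarked children of a red particle of weight $w$, the expected sum of the weights is $w$. The expected sum of their $(1+\eta)$-th powers is $\rho w^{1+\eta}$, where
\[
\rho:=\exp\big(\alpha((1+\eta)\lambda)-(1+\eta)a\big)>1
\]
because $F$ is strictly increasing beyond $\theta_*$. Since the steps are bounded, there is $\Gamma\ge1$ such that a child's weight is at most $\Gamma$ times that of its parent.

(a) We may assume $w<1$. Stop each line when its weight first reaches $1$, so that all weights are at most $\Gamma$. The expected sum of $(1+\eta)$-th powers over the blue children of a red parent is at most $C'w^{1+\eta}$. For a blue parent it is at most $w^{1+\eta}$. Put $A:=C'/(\rho-1)$ and assign the value
\[
w^{1+\eta}\ \text{ to a blue particle},\qquad A\big(2\Gamma^\eta w-w^{1+\eta}\big)\ \text{ to a red particle}.
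\]
The values are nonnegative, and the expected total value of the children is at most the value of the parent. The total value of the current and the stopped particles is therefore a nonnegative supermartingale. It starts below $Cw$, and a stopped particle has value at least $\min\{1,A\}$. Doob's maximal inequality gives the claim.

(b) Keep only unmarked lines. Let $\tau$ be the first time at which a weight reaches $1$, and let $U_k$ be the sum of $w+w^{1+\eta}$ over generation $k$. For a parent of weight $w<1$, let $X$ be the contribution of its children to this sum. Then $\E[X]=w+\rho w^{1+\eta}$, and $\E[X^{1+\eta}]\le C''w^{1+\eta}$ by {\bf(A1)}. Choose $\eps>0$ with $C''\eps^\eta\le\rho-1$. From $\e^{-t}\le1-t+t^{1+\eta}$ for $t\ge0$, we get
\[
\E[\e^{-\eps X}]\le1-\eps(w+w^{1+\eta})\le\e^{-\eps(w+w^{1+\eta})}.
\]
Hence $\exp(-\eps U_{k\wedge\tau})$ is a supermartingale, and it starts below $\e^{-\eps}$.

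Next take $\varphi\in(\theta_*,\theta)$. The sum of $w^{\varphi/\theta}$ over generation $k$ has mean $C\e^{k\varphi(F(\varphi)-F(\theta))}$, which is summable in $k$. As $\varphi/\theta<1$, this forces $U_k\to0$ almost surely. Therefore $\P(\tau=\infty)\le\e^{-\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overtake}]
\emph{Step 1: favorable times.} Let $Y^r_n$ and $Y^b_n$ be the sums of $\e^{\lambda\cdot x}$ over the red and the blue particles at time $n$. Let $P_n$ be the maximum of $\e^{\lambda\cdot y}$ over $S$ and all sites occupied by a blue particle up to time $n$. Finally, put
\[
\sigma_n:=\sum_{j\ge0}\e^{-\chi j}\,\E\big[\#\{\text{particles in }S\text{ at time }n+j\}\mid\calF_n\big].
\]
By Lemma~\ref{lem:basic}(b) and $\chi>g$, the variable $\sigma_n$ is integrable. We have
\[
\E[Y^b_{n+1}\mid\calF_n]\le\e^{\beta(\lambda)}Y^b_n+CY^r_n,\qquad\E[\sigma_{n+1}\mid\calF_n]\le\e^\chi\sigma_n,\qquad P_{n+1}\le P_n+Y^b_{n+1}.
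\]
Choose $\eps>0$ with $(1+\eps)\e^{\beta(\lambda)}\le\e^\chi$, and set $T_n:=Y^b_n+\sigma_n+\eps P_n$. Then
\[
\E[T_{n+1}\mid\calF_n]\le\e^\chi T_n+C_1Y^r_n .
\]
Choose $\delta>0$ such that $\chi':=\log(\e^\chi+C_1\delta)<\theta V(u)$, and call $n$ \emph{favorable} if $Y^r_n>\delta T_n$.

For any $n_0$, the process $(\e^{-\chi'n}T_n)_{n\ge n_0}$, stopped at the first favorable time, is a nonnegative supermartingale. It is thus almost surely bounded. If there were no favorable time $n\ge n_0$, we would have $Y^r_n\le\delta T_n=O(\e^{\chi'n})$, which contradicts Lemma~\ref{lem:spread}(a). So almost surely there are infinitely many favorable times.

By L\'evy's law, it now suffices to show that at favorable times the conditional probability of the event in the proposition is at least a positive constant.

\emph{Step 2: no particle gets too far ahead.} Condition on $\calF_n$, with $n$ favorable. Measure weights from time $n$, and put $L:=Y^r_n$. For $J>1$, let $H$ be the event that some particle at a time $\ge n$ has weight at least $JL$.

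On the line of such a particle, consider the last individual that is either alive at time $n$ or located in $S$. From this individual on, the line is also a line of the process in which all sites are blue. A particle in $S$ at time $n+j$ has weight at most $C\e^{-aj}\le C\e^{-\chi j}$. The branching property and Lemma~\ref{lem:max}(a) therefore give
\[
\P(H\mid\calF_n)\le\frac{C_0(Y^r_n+Y^b_n+C\sigma_n)}{JL}\le\frac{C_2}{J},
\]
with a deterministic constant $C_2$. Fix $J>\max\{1,\,4C_2/c_0,\,1/(\eps\delta)\}$. Then $\P(H\mid\calF_n)\le c_0/4$ and $P_n<JL$.

\emph{Step 3: the sprint.} Let $\tau\ge n$ be the first time at which a red particle has weight at least $L$. By Lemma~\ref{lem:max}(b) and Markov's inequality,
\[
\P\big(\tau<\infty,\ \P(H\mid\calF_\tau)\le\tfrac12\ \big|\ \calF_n\big)\ge c_0-2\P(H\mid\calF_n)\ge c_0/2 .
\]
On this event no particle has reached weight $JL$ between times $n$ and $\tau$. Pick a red particle $v$ of weight at least $L$ at time $\tau$. Given $\calF_\tau$, with probability at least $1/2$, no descendant of the other particles alive at time $\tau$ ever reaches weight $JL$.

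By~\eqref{eq:order}, there is $k$ with $\e^{(\theta h_r(u)-a)k}\ge J$. Independently of the other families, with a probability $q>0$ depending only on $k$, all descendants of $v$ in the next $k$ generations are unmarked and make steps $z$ with $u\cdot z=h_r(u)$.

If all this happens, then at time $t=\tau+k$ there is a red particle at a site $x$ with $\e^{\lambda\cdot x}\ge JL\e^{a(t-n)}$. On the other hand, $\e^{\lambda\cdot y}<JL\e^{a(t-n)}$ for every $y\in S$ and every site $y$ occupied by a blue particle up to time $t$. Thus $x$ is a site of the required kind, and the conditional probability in question is at least $c_0q/4$.
\end{proof}

\subsection{Proofs for coexistence}
Let $\nu_0$ be the uniform law on $\{\pm e_1,\dots,\pm e_d\}$. For $\varsigma\in\{-1,1\}^d$ we have $\sum_z\nu_0(z)\e^{\theta\varsigma\cdot z}=\cosh\theta$. Hence, if $m_r<2$ and $\nu_r=\nu_0$, there is $\theta>0$ with $\kappa_r(\theta\varsigma)<\theta$ for all $\varsigma$. This implies that $\calA_r$ lies in the open unit $\ell^1$-ball, and the conclusion persists under small perturbations of $\nu_r$. On the other hand, if $m_b\nu_b(z)\ge1$ for all $z\in K_b$, then $\calA_b=\conv K_b$, which contains the closed unit $\ell^1$-ball. Blue is therefore stronger in all the examples below that have $m_r<2$.

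\begin{proof}[Proof of Theorem~\ref{thm:examples} Part (i)]
Let $N_r$ be uniform on $\{1,2\}$, and let $\nu_r=(1-\eps)\nu_0+\frac\eps2(\delta_{3e_1}+\delta_{-3e_1})$ with $\eps$ small as above. Let $\nu_b$ be uniform on $K_b=\{o,\pm e_1,\dots,\pm e_d,\pm2e_2\}$, and let $N_b$ be a large constant. Write $\mu:=m_b/|K_b|$.

Let $p\in(0,p_0]$. When red invades in direction $e_1$, we have $D\le h_b(e_1)=1$, $g=\log m_b$ and $\alpha(\theta e_1)\ge3\theta-c$, where $c=\log(2/((1-p_0)\eps))$. If $\log m_b\ge2c$, then $F\ge2$ both on $(0,c]$ and on $[c,\infty]$. Hence $\iota_r(p)\ge1$. When blue invades in direction $e_2$, we have $D\le h_r(e_2)=1$, and $F\ge2$ as soon as $(1-p_0)\mu\ge1$. Hence $\iota_b(p)\ge1$, and Theorem~\ref{thm:main} gives $\P_p(\calC)=1$.

Now let $p\in(0,1]$ and assume $\mu\ge8/\eps$. By~\eqref{eq:reach}, for $k\ge1$, the site $e_1+2ke_2$ is blue if it is visited before time $2k$, and the site $3ke_1$ is red if it is visited before time $3k-1$.

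Consider the descendants of the initial blue particle that use only the step $2e_2$, and those that use only the step $o$. Both families stay on blue sites and form Galton--Watson processes with mean $\mu$. With positive probability both survive. Survival of the first implies $G_b$.

Let $Z_k$ be the size of the second family at time $k$. Call $k$ \emph{successful} if one of these $Z_k$ particles has a marked first child that steps to $o$, and this child's line of first children, read from the red samples, continues with $k$ steps $3e_1$. Given $Z_k\ge(\mu/2)^k$, this fails with probability at most
\[
\exp\big(-(\mu/2)^k(\eps/2)^kp/|K_b|\big)\le\exp\big(-2^kp/|K_b|\big).
\]
So there is $k_0\ge3$ such that, with positive probability, both families survive and all $k>k_0$ are successful. Independently of this, with positive probability the line of first children of the initial red particle starts with $k_0$ steps $3e_1$.

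On these events, the sites $3ke_1$ with $1\le k\le k_0$ are visited by time $k<3k-1$ and are red. Let $k>k_0$, and suppose that $3je_1$ is red for all $j<k$. The line that makes $k$ successful turns red at $o$, stays red, and reaches $3ke_1$ at time $2k+1<3k-1$. So $3ke_1$ is red, and $G_r$ follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples} Part (ii)]
We modify the preceding example. The long red step is now uniform on $\{\pm3e_1,\dots,\pm3e_d\}$, and $K_b=\{o,\pm e_1,\dots,\pm e_d\}$. Put $q:=(1-p_0)\min_{z\in K_r}\nu_r(z)$, and take $N_b$ so large that $\mu q\ge4$. Let $p\in(0,p_0]$.

Suppose first that there are no blue particles from some time on. Then $B$ is finite. The first children of any particle hit a given site within its $\ell^1$-distance with positive probability, so it remains to see that some site is occupied infinitely often. From that time on the process agrees with a red BRW without marks, for which this holds almost surely by the argument in Step 2 of the proof of Lemma~\ref{lem:spread}. By L\'evy's law all sites are then visited, and red wins.

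Now suppose that blue particles are present at infinitely many times. For each of them, the unmarked lines that use only the step $o$ form a Galton--Watson process with mean $(1-p)\mu>1$. By L\'evy's law, almost surely some site carries blue particles at all large times. Each of these has a fixed positive probability of sending an unmarked line to $e_1$ and starting there a surviving family that uses only the step $o$. Marks have no effect at $e_1$. Hence, almost surely, $e_1$ carries at least $(\mu/2)^t$ blue particles at all large times $t$.

A site $x$ with $|x|_1=n$ can be reached from $o$ in at most $n/3+2d$ red steps. Consider the blue particles at $e_1$ at time $\lfloor n/3\rfloor$. Independently, with probability at least $q^{n/3+2d}p/|K_b|$, each of them has a marked first child at $o$ whose line of first children follows these steps without marks. If there are at least $(\mu/2)^{\lfloor n/3\rfloor}$ such particles, they all fail with probability at most $\exp(-c2^{n/3})$. This is summable over $x$. So all but finitely many sites $x$ are visited by time $2|x|_1/3+2d+1<|x|_1-1$, and these sites are red by~\eqref{eq:reach}.
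\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:srw}]
We work on the following event of positive probability. In the first step, all children of the blue particle go to $o$. The red particle sends exactly one child, which is marked, to $e_1$, and all its other children, of which there is at least one, to $e_2$.

The \emph{level} of a site is the sum of its first two coordinates. A \emph{front particle} is a particle that has level $n$ at time $n$. At time $1$ the front consists of one blue particle at $e_1$ and some red particles at $e_2$. At time $n+1$ it consists of the children of front particles that step by $e_1$ or $e_2$. These children land on uncolored sites.

Attach a fair coin to every site. Starting from $x_1:=e_1$, let $\xi_n\in\{r,b\}$ be the coin at $z_{n+1}:=x_n+e_2$, and put
\[
x_{n+1}:=\begin{cases}x_n+e_2&\text{if }p=1\text{ and }\xi_n=b,\\ x_n+e_1&\text{otherwise,}\end{cases}
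\qquad\qquad y_n:=x_n-e_1+e_2 .
\]
The $\xi_n$ are i.i.d.\ and independent of the offspring samples. If $\xi_n=r$, then $z_{n+1}=y_{n+1}=y_n+e_1$.

Let $X_n$ count the lines that start from the blue particle at $e_1$ at time $1$ and follow $x_1,\dots,x_n$, read from the blue samples. Given the coins, $X$ is a Galton--Watson process with mean $m_b/(2d)>1$, whose law does not depend on them. Say that a line \emph{follows $y$} if, read from the red samples, it moves along $(y_k)$ and, in case $p<1$, carries no marks. Put $q:=p(1-p)/(2d)$ if $p<1$ and $q:=1/(2d)$ if $p=1$. Fix $\rho\in(1,m_b/(2d))$ and $\zeta>0$ with $\rho q^\zeta>1$, and consider the following events.
\begin{enumerate}[label=(E\arabic*),leftmargin=1.5cm]
\item $\xi_1=\dots=\xi_L=r$, and for every $\ell\ge L$ there is $n\in(\ell,\ell+\zeta\ell]$ with $\xi_n=r$.
\item $X_n\ge c\rho^n$ for all $n\ge1$.
\item Let $L\le\ell<n$ be any two successive indices with $\xi_\ell=\xi_n=r$. Then one of the $X_\ell$ particles has a marked first child at $z_{\ell+1}=y_{\ell+1}$, and this child's line of first children follows $y$ up to $y_{n+1}$.
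\item The line of first children of a fixed red particle at $y_1=e_2$ follows $y$ up to $y_{L+1}$.
\end{enumerate}
For small $c>0$, the event (E2) has probability at least $c$, whatever the coins. Given coins that satisfy (E1), the probability that (E2) holds and (E3) fails is at most
\[
\sum_{\ell\ge L}\exp\big(-c\rho^\ell q^{\zeta\ell+1}\big).
\]
For large $L$ this is less than $c$, and (E1) has positive probability. The event (E4) concerns a different family. Hence all four events occur together with positive probability.

We show by induction that, on these events, every $x_n$ is blue and $z_{n+1}$ is red whenever $\xi_n=r$. This gives coexistence.

Let $p<1$. Then $x_{n+1}=(n+1)e_1$ receives front particles only from $x_n$, so it is blue by (E2). If $\xi_n=r$, the line in (E4) is red, or the line in (E3) has turned red at the previous red site $z_{\ell+1}$. In either case it is unmarked afterwards and brings a red child to $z_{n+1}$. As the coin there is red, so is the site.

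Let $p=1$. We strengthen the induction hypothesis: at time $n$, a front particle is red if its first coordinate is smaller than that of $x_n$, and blue otherwise. Then $z_{n+1}$ is the only site of level $n+1$ that can receive both colors at time $n+1$. Occupied sites of that level with a smaller first coordinate become red, and those with a larger one become blue. If $\xi_n=b$, then $z_{n+1}=x_{n+1}$ receives a blue child by (E2) and becomes blue. If $\xi_n=r$, the line in (E3) or (E4) has stayed on the red side. It brings a red child from $y_n$ to $z_{n+1}$, which becomes red, while $x_{n+1}=x_n+e_1$ becomes blue by (E2). All particles adopt the color of their site, so in both cases the hypothesis holds at time $n+1$.
\end{proof}

\end{document}
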